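\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{counter}{}[section]
\theoremstyle{definition}
\newtheorem{definition}[counter]{Definition}
\theoremstyle{plain}
\newtheorem{lemma}[counter]{Lemma}
\newtheorem{proposition}[counter]{Proposition}
\newtheorem{theorem}[counter]{Theorem}
\newtheorem{corollary}[counter]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[counter]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Img}{\mathrm{Im}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\n}[1]{\mathsf{#1}}

\title[Module-finite extensions of Hopf algebras]{Module-finite extensions of Hopf algebras need not be flat}
\author{Claude}
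\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite-dimensional Hopf algebra is a free, twisted Frobenius extension of each of its Hopf subalgebras. We show that this fails if the Hopf algebra is only assumed to be finitely generated as a module over the subalgebra. Over any field, we construct finitely presented involutory Hopf algebras $A \subsetneq H$ such that $H$ is cyclic as a left and as a right $A$-module. The inclusion is a ring epimorphism, $H$ is not flat over $A$, and $\Hom_A(H,A)=0$. We also give an example over $\mathbb{C}$ in which $A$ is cosemisimple.
\end{abstract}

\maketitle

\section{Introduction}

The structure of a Hopf algebra as a module over a Hopf subalgebra is a classical subject; see \cite[Chapter 3]{Mon}. In the finite-dimensional case it is described by the freeness theorem of Nichols and Zoeller \cite{NZ}. In this paper we ask whether such a result holds for Hopf subalgebras of ``finite index'' in an infinite-dimensional Hopf algebra, and we answer the question in the negative.

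We first recall what is known. Let $H$ be a Hopf algebra over a field $k$, and let $A$ be a Hopf subalgebra. If $H$ is finite-dimensional, then it is free over $A$. Moreover, $H/A$ is then a \emph{$\beta$-Frobenius extension}: for a certain automorphism $\beta$ of $A$, there is an isomorphism
\begin{equation}
  \label{eq:Frob}
  H \cong {}_{\beta}\Hom_A(H_A, A_A)
\end{equation}
of $A$-$H$-bimodules \cite[Theorem 1.7]{FMS}. In arbitrary dimension, $H$ is faithfully flat over $A$ if it is commutative or cocommutative \cite{Tak1}, pointed \cite{Rad}, or cosemisimple \cite{Ch2}. Montgomery asked whether this is always so \cite[Question 3.5.4]{Mon}. Schauenburg \cite{Sch} gave counterexamples, and Chirvasitu \cite{Ch1} related the question to non-surjective epimorphisms of Hopf algebras. Their examples depend on the antipode of $A$ not being bijective.

The hypothesis $\dim H < \infty$ has two parts: $A$ is finite-dimensional, and $H$ is finitely generated as an $A$-module. The first part alone was studied by Skryabin. It implies freeness if $H$ is weakly finite \cite{Sk1}, but in general it does not even imply flatness \cite{Sk2}. For the second part, the theorem of Kreimer and Takeuchi \cite{KT} shows that $H$ is finitely generated and projective over $A$ whenever $A$ is the algebra of coinvariants of a finite-dimensional quotient Hopf algebra. This leaves the following problem, which to the best of our knowledge has remained open:
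\begin{quote}
  \emph{If $H$ is finitely generated as an $A$-module, is it projective, or at least flat? Is the extension $\beta$-Frobenius?}
\end{quote}
We show that all of these properties can fail, even if one generator suffices and the square of the antipode is the identity.

The paper is organized as follows. In Section~\ref{sec:prelim}, we recall two facts on Hopf modules and describe the Hopf algebra presented by a family of comodules and intertwiners. The base field is arbitrary throughout.

In Section~\ref{sec:triangles}, we introduce an explicit tensor $t \in X \otimes Z \otimes U$. Requiring $t$ to be invariant allows us to realize a prescribed comodule as a subquotient of $X \otimes Z$, where $\dim X$ does not depend on that comodule. The difficulty is to show that such relations do not force the coefficients of $X$ into the Hopf subalgebra that we build from $Z$. We prove this in Theorem~\ref{thm:extension} by constructing linear forms inductively.

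In Section~\ref{sec:cyclic}, we choose the prescribed comodules so that their coefficients generate the whole Hopf algebra as a module. Our main result is:

\begin{theorem*}[Theorem~\ref{thm:main} and Proposition~\ref{prop:consequences}]
  Over any field, there are a Hopf algebra $H$ with $S^2 = \id$, a Hopf subalgebra $A \neq H$ and an element $x \in H$ such that $A$ and $H$ are finitely presented algebras and
  \begin{equation*}
    H = xA = A\,S(x).
  \end{equation*}
  The $A$-module $H$ is flat on neither side, $\Hom_A(H,A) = 0$, and the inclusion $A \to H$ is an epimorphism of rings.
\end{theorem*}

The same method shows that, in the theorem of \cite{Ch2}, the cosemisimplicity of $H$ cannot be replaced by that of $A$, even for cyclic extensions:

\begin{theorem*}[Theorem~\ref{thm:unitary}]
  There is an involutory Hopf algebra over $\mathbb{C}$ that is cyclic, but not flat, as a module over a cosemisimple Hopf subalgebra.
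\end{theorem*}

Our proofs combine several known techniques. Hopf algebras defined by an invariant multilinear form were studied in \cite{BDV}. The induction in Section~\ref{sec:triangles} is the usual one for diagrams on a Reedy category \cite[\S5.2]{Hov}; a related analysis of Manin's Hopf algebras is due to Raedschelders and Van den Bergh \cite{RVdB}. Our treatment of leading terms follows Bergman's diamond lemma \cite{Ber}, and the deduction of non-flatness is an argument of Masuoka and Wigner \cite{MW}. All of these steps are proved below in the form needed.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Conventions}

Vector spaces and unadorned tensor products are over $k$. The comultiplication, the counit and the antipode of a Hopf algebra $H$ are written $\Delta(h) = h_{(1)} \otimes h_{(2)}$, $\varepsilon$ and $S$, and we put $H^+ = \Ker(\varepsilon)$. We say that $H$ is \emph{involutory} if $S^2 = \id$. Comodules are right comodules. A finite-dimensional vector space is identified with its double dual.

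\subsection{Hopf modules}

Let $A$ be a Hopf subalgebra of $H$. We denote by $\mathcal{M}_A^H$ the abelian category of right $A$-modules $M$ with an $H$-coaction $m \mapsto m_{(0)} \otimes m_{(1)}$ that sends $ma$ to $m_{(0)} a_{(1)} \otimes m_{(1)} a_{(2)}$. For such an $M$, put $\overline{M} = M/MA^+$. There is a natural isomorphism
\begin{equation}
  \label{eq:can}
  M \otimes_A H \to \overline{M} \otimes H,
  \quad m \otimes h \mapsto \overline{m_{(0)}} \otimes m_{(1)} h,
\end{equation}
with inverse $\overline{m} \otimes h \mapsto m_{(0)} \otimes S(m_{(1)}) h$; see \cite{Tak2}. We also need the following case of the fundamental theorem of Hopf modules \cite[Theorem 1.9.4]{Mon}.

\begin{lemma}
  \label{lem:simple}
  Let $J$ be a right ideal of a Hopf algebra $K$ such that $\Delta(J) \subset J \otimes K$. Then $J = 0$ or $J = K$.
\end{lemma}

\subsection{Presentations by intertwiners}
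\label{subsec:presentations}

By an \emph{alphabet} we mean a set $\LL$ with a fixed-point-free involution $Y \mapsto Y^*$, together with finite-dimensional vector spaces $E_Y$ ($Y \in \LL$) such that $E_{Y^*} = E_Y^*$. For a word $w = Y_1 \cdots Y_n$, we set
\begin{equation*}
  E_w = E_{Y_1} \otimes \cdots \otimes E_{Y_n}
  \quad \text{and} \quad
  w^* = Y_n^* \cdots Y_1^*.
\end{equation*}
The empty word is denoted by $\varnothing$, and $E_{\varnothing} = k$. We identify $E_{w^*}$ with $E_w^*$ by the pairing $\langle f_n \otimes \cdots \otimes f_1, v_1 \otimes \cdots \otimes v_n \rangle = \prod_i f_i(v_i)$.

A \emph{map} $\phi: w \to w'$ between words is a linear map $E_w \to E_{w'}$. Its transpose is a map $\phi^*: w'^* \to w^*$. For each letter $Y$, we have the map
\begin{equation*}
  \coev_Y: \varnothing \to YY^*, \quad 1 \mapsto \sum_y y \otimes y^*,
\end{equation*}
where $y$ runs over a basis of $E_Y$ and $y^*$ over the dual basis. Its transpose is the evaluation $\ev_Y: YY^* \to \varnothing$.

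The space $T = \bigoplus_w E_w^* \otimes E_w$, where $w$ runs over all words, is a bialgebra. If we write $u_w(f,v)$ for $f \otimes v \in E_w^* \otimes E_w$, its operations are
\begin{gather*}
  u_w(f,v) \, u_{w'}(f',v') = u_{ww'}(f \otimes f', v \otimes v'), \\
  \Delta(u_w(f,v)) = \sum_y u_w(f,y) \otimes u_w(y^*,v),
  \quad \varepsilon(u_w(f,v)) = f(v).
\end{gather*}
Here $f \otimes f'$ is the form $v \otimes v' \mapsto f(v)f'(v')$, and $y$ runs over a basis of $E_w$. As an algebra, $T$ is the tensor algebra of $\bigoplus_{Y \in \LL} E_Y^* \otimes E_Y$.

\begin{definition}
  Let $\Phi$ be a set of maps between words that contains all $\coev_Y$ and is closed under transposition. We define $H(\LL,\Phi)$ to be the quotient of the algebra $T$ by the relations
  \begin{equation}
    \label{eq:relation}
    u_{w'}(f, \phi(v)) = u_w(f \circ \phi, v)
  \end{equation}
  for $(\phi: w \to w') \in \Phi$, $f \in E_{w'}^*$ and $v \in E_w$.
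\end{definition}

\begin{lemma}
  \label{lem:Hopf}
  $H(\LL,\Phi)$ is an involutory Hopf algebra with $S(u_w(f,v)) = u_{w^*}(v,f)$. If $\LL$ and $\Phi$ are finite, then it is a finitely presented algebra.
\end{lemma}
\begin{proof}
  Let $r_{\phi}(f,v) \in T$ be the left-hand side of \eqref{eq:relation} minus the right-hand side. Then $\varepsilon(r_{\phi}(f,v)) = 0$ and
  \begin{equation*}
    \Delta(r_{\phi}(f,v)) = \sum_{z} u_{w'}(f,z) \otimes r_{\phi}(z^*,v)
    + \sum_y r_{\phi}(f,y) \otimes u_w(y^*,v),
  \end{equation*}
  where $y$ and $z$ run over bases of $E_w$ and $E_{w'}$. Hence the quotient is a bialgebra. The stated formula defines an anti-automorphism $S$ of the algebra $T$ with $S^2 = \id$. It descends to the quotient, since $S(r_{\phi}(f,v)) = -r_{\phi^*}(v,f)$. On the generators $u_Y(f,v)$, the two antipode axioms are the relations \eqref{eq:relation} for $\coev_Y$ and $\ev_{Y^*}$. The last assertion is clear.
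\end{proof}

Let $C(w) \subset H(\LL,\Phi)$ be the span of the elements $u_w(f,v)$. These subcoalgebras span $H(\LL,\Phi)$, and we have
\begin{equation*}
  C(w)C(w') = C(ww') \quad \text{and} \quad S(C(w)) = C(w^*).
\end{equation*}

\subsection{Linear forms}

A map of the form $\id_{\alpha} \otimes \phi \otimes \id_{\beta}: \alpha w \beta \to \alpha w' \beta$, where $\phi \in \Phi$ and $\alpha$, $\beta$ are words, is called \emph{elementary}. A \emph{natural family} on a set $\mathcal{W}$ of words is a family $\eta_w \in \End(E_w)$ ($w \in \mathcal{W}$) such that $\eta_{w'} \phi = \phi \eta_w$ for every elementary map $\phi: w \to w'$ with $w, w' \in \mathcal{W}$.

\begin{lemma}
  \label{lem:forms}
  The formula $\lambda(u_w(f,v)) = f(\eta_w(v))$ gives a bijection between linear forms $\lambda$ on $H(\LL,\Phi)$ and natural families $\eta$ on the set of all words.
\end{lemma}
\begin{proof}
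  The formula identifies $T^*$ with $\prod_w \End(E_w)$. The ideal of relations is spanned by the elements $r_{\phi}(f,v)$ with $\phi$ elementary, and $\lambda$ takes the value $f((\eta_{w'}\phi - \phi\eta_w)(v))$ on such an element.
\end{proof}

\section{Systems of triangles}
\label{sec:triangles}

\subsection{Triangles}
\label{subsec:triangles}

Let $r, m \geq 1$ be integers. A \emph{triangle of type $(r,m)$} consists of three vector spaces $X$, $Z$, $U$ and a tensor $t \in X \otimes Z \otimes U$, defined as follows. The spaces have the ordered bases
\begin{align*}
  X: \quad & \n5 > \n4 > \n3 > \n2 > \n1 > \n a_1 > \cdots > \n a_r, \\
  Z: \quad & \n5 > \n4 > \n3 > \n2 > \n1 > \n b_1 > \cdots > \n b_m, \\
  U: \quad & \n5 > \n4 > \n3 > \n2 > \n1 > \n c_1 > \cdots > \n c_m
  > \n d_1 > \cdots > \n d_r > \n e_{11} > \cdots > \n e_{rm}.
\end{align*}
The symbols $\n1, \ldots, \n5$ are names of basis vectors, and there is one vector $\n e_{si}$ for each $1 \leq s \leq r$ and $1 \leq i \leq m$. A tensor product of basis vectors is called a \emph{monomial} and is written $[p,q] = p \otimes q$, and similarly for more factors. Monomials are ordered lexicographically from the left. The \emph{leading monomial} of a non-zero tensor is the largest monomial occurring in it. Put
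\begin{gather*}
  q_{\n1} = [\n5,\n3] + [\n4,\n4] + [\n3,\n5], \quad
  q_{\n2} = [\n5,\n2] + [\n2,\n5], \quad
  q_{\n3} = [\n5,\n1] + [\n1,\n5], \\
  q_{\n4} = [\n4,\n1] + [\n1,\n4], \quad
  q_{\n5} = [\n3,\n1] + [\n2,\n2] + [\n1,\n3].
\end{gather*}
The tensor $t_0 = q_{\n1} \otimes \n1 + \cdots + q_{\n5} \otimes \n5$ is the sum of the cyclic rotations of $[\n5,\n3,\n1]$, $[\n5,\n1,\n3]$, $[\n4,\n1,\n4]$ and $[\n5,\n2,\n2]$. With the convention $\n a_0 = \n4$ and $\n c_0 = \n4$, we define
\begin{equation}
  \label{eq:t}
  \begin{aligned}
    t = t_0
    & + \sum_{i=1}^m \big( [\n5, \n b_i, \n c_i] + [\n2, \n b_i, \n c_{i-1}] \big) \\
    & + \sum_{s=1}^r \big( [\n a_s, \n5, \n d_s] + [\n a_{s-1}, \n2, \n d_s] \big)
    + \sum_{s=1}^r \sum_{i=1}^m [\n a_s, \n b_i, \n e_{si}].
  \end{aligned}
\end{equation}
Contracting one factor of $t$ and keeping the other two in cyclic order, we obtain linear maps
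\begin{equation*}
  \iota_U: U^* \to X \otimes Z, \quad
  \iota_X: X^* \to Z \otimes U, \quad
  \iota_Z: Z^* \to U \otimes X.
\end{equation*}

\begin{lemma}
  \label{lem:leading}
  The images of the dual basis vectors under $\iota_U$, $\iota_X$ and $\iota_Z$ are non-zero. Their leading monomials have coefficient $1$ and satisfy the following:
  \begin{enumerate}
  \item For each of the three maps, they are pairwise distinct. The largest is $[\n5,\n3]$, which comes from $\n1^*$. The one coming from $\n5^*$ is $[\n3,\n1]$.
  \item Their first factors lie in $\{\n5, \n4, \n3\} \cup \{\n a_s\} \cup \{\n c_i\}$, and their second factors lie in $\{\n3, \n2, \n1\} \cup \{\n b_i\} \cup \{\n d_s\}$.
  \item The vector $\n3$ occurs only in $[\n5,\n3]$ and $[\n3,\n1]$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For $p \in \{\n1, \ldots, \n5\}$, each of the three maps sends $p^*$ to $q_p$, except that
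  \begin{align*}
    \iota_U(\n4^*) & = q_{\n4} + [\n2, \n b_1], &
    \iota_X(\n4^*) & = q_{\n4} + [\n2, \n d_1], \\
    \iota_X(\n2^*) & = q_{\n2} + \textstyle\sum_i [\n b_i, \n c_{i-1}], &
    \iota_X(\n5^*) & = q_{\n5} + \textstyle\sum_i [\n b_i, \n c_i], \\
    \iota_Z(\n2^*) & = q_{\n2} + \textstyle\sum_s [\n d_s, \n a_{s-1}], &
    \iota_Z(\n5^*) & = q_{\n5} + \textstyle\sum_s [\n d_s, \n a_s].
  \end{align*}
  Thus, for each map, the leading monomials coming from $\n1^*, \ldots, \n5^*$ are $[\n5,\n3]$, $[\n5,\n2]$, $[\n5,\n1]$, $[\n4,\n1]$ and $[\n3,\n1]$. With $\n b_{m+1} = 0$ and $\n d_{r+1} = 0$, the remaining images are
  \begin{align*}
    \iota_U(\n c_i^*) & = [\n5, \n b_i] + [\n2, \n b_{i+1}], \\
    \iota_U(\n d_s^*) & = [\n a_{s-1}, \n2] + [\n a_s, \n5], \\
    \iota_U(\n e_{si}^*) & = [\n a_s, \n b_i], \\
    \iota_X(\n a_s^*) & = [\n5, \n d_s] + [\n2, \n d_{s+1}] + \textstyle\sum_i [\n b_i, \n e_{si}], \\
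    \iota_Z(\n b_i^*) & = [\n c_{i-1}, \n2] + [\n c_i, \n5] + \textstyle\sum_s [\n e_{si}, \n a_s].
  \end{align*}
  In each line the leading monomial is written first. All the assertions can be read off from these lists.
\end{proof}

\subsection{The Hopf algebra of a system}

Let $(X_j, Z_j, U_j)_{j \in J}$ be a family of triangles of types $(r_j, m_j)$. We regard the spaces $X_j$, $Z_j$, $U_j$ as pairwise distinct letters, called \emph{positive}. Their duals are the \emph{negative} letters. Together they form an alphabet $\LL$. Each negative letter carries the dual basis, ordered in any way such that $\n1^*$ is the largest element. Then every $E_w$ has an ordered basis of monomials.

\begin{definition}
  \label{def:system}
  A \emph{system} is such a family of triangles together with the following data:
  \begin{itemize}
  \item For each $j$, a finite family of words in $\LL$, said to be \emph{attached} to $U_j$, the sum of whose dimensions $\dim E_w$ is at most $r_j m_j$.
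  \item A positive integer $\wt(Y) = \wt(Y^*)$ for each letter $Y$. The \emph{weight} $\wt(w)$ of a word is the sum of the weights of its letters.
  \end{itemize}
  We require that each of $\wt(X_j)$, $\wt(Z_j)$, $\wt(U_j)$ is less than the sum of the other two, and that $\wt(w) < \wt(U_j)$ for every word $w$ attached to $U_j$.
\end{definition}

Fix a system. For each $j$, we choose an injection from the disjoint union of the monomial bases of the words attached to $U_j$ to the set of vectors $\n e_{si} \in U_j$. It defines a map $\sigma_w: w \to U_j$ for each attached word $w$. The \emph{basic ascents} are the following maps:
\begin{equation*}
  \coev_Y: \varnothing \to YY^*, \qquad
  \iota_R: R^* \to PQ, \qquad
  \sigma_w: w \to U_j.
\end{equation*}
Here $Y \in \LL$, the triple $(P,Q,R)$ is a cyclic rotation of some $(X_j, Z_j, U_j)$, and $w$ is attached to $U_j$. Their transposes
\begin{equation*}
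  \ev_Y: YY^* \to \varnothing, \qquad
  \iota_R^*: Q^*P^* \to R, \qquad
  \sigma_w^*: U_j^* \to w^*
\end{equation*}
are the \emph{basic descents}. Let $\Phi$ be the set of all basic ascents and descents. We call $H = H(\LL,\Phi)$ the \emph{Hopf algebra of the system}. The next lemma explains the purpose of attaching a word.

\begin{lemma}
  \label{lem:absorb}
  In $H$, we have $C(w^*) \subset C(U_j^*) \subset C(X_j)C(Z_j)$ for every word $w$ attached to $U_j$. If $r_j = 1$, then moreover
  \begin{equation}
    \label{eq:absorb}
    C(w^*) \subset x_j \, C(Z_j),
    \quad \text{where} \quad x_j = u_{X_j}(\n a_1^*, \n a_1).
  \end{equation}
\end{lemma}
\begin{proof}
  We omit the index $j$. Since $\iota_U$ is injective, every linear form on $U^*$ factors through it. Hence \eqref{eq:relation} gives $C(U^*) \subset C(XZ)$.

  Let $y$ and $y'$ be monomials of $E_w$, and write $\sigma_w(y) = \n e_{si}$ and $\sigma_w(y') = \n e_{s'i'}$. We have $\sigma_w^*(\n e_{s'i'}^*) = y'^*$. As linear forms on $U^*$, both $y \circ \sigma_w^*$ and $(\n a_s^* \otimes \n b_i^*) \circ \iota_U$ are equal to $\n e_{si}$. For the second form, this holds because $[\n a_s, \n b_i, \n e_{si}]$ is the only term of \eqref{eq:t} that begins with $\n a_s, \n b_i$. Applying \eqref{eq:relation} to $\sigma_w^*$ and to $\iota_U$, we obtain
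  \begin{equation*}
    u_{w^*}(y, y'^*) = u_{U^*}(\n e_{si}, \n e_{s'i'}^*)
    = u_X(\n a_s^*, \n a_{s'}) \, u_Z(\n b_i^*, \n b_{i'}).
  \end{equation*}
  This proves the remaining assertions.
\end{proof}

\subsection{Main result of this section}

A subset $\LL_0 \subset \LL$ is called \emph{closed} if it is stable under $Y \mapsto Y^*$ and has the following property: whenever the target of a basic ascent is a word in $\LL_0$, so is its source. We then write $\Phi_0$ for the set of maps in $\Phi$ between words in $\LL_0$.

\begin{theorem}
  \label{thm:extension}
  Let $\LL_0$ be closed, and let $A \subset H$ be the Hopf subalgebra spanned by the $C(w)$, where $w$ runs over the words in $\LL_0$.
  \begin{enumerate}
  \item The canonical map $H(\LL_0, \Phi_0) \to A$ is an isomorphism.
  \item If $X_j \notin \LL_0$, then the elements $u_{X_j}(p^*,q)$, where $p$ and $q$ run over the basis of $X_j$, are linearly independent modulo $A$.
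  \end{enumerate}
\end{theorem}

We prove this in \S\ref{subsec:proof-extension}, after two lemmas on elementary maps.

\subsection{Ascents and descents}

An elementary map $\id_{\alpha} \otimes \phi \otimes \id_{\beta}$ is called an \emph{ascent} or a \emph{descent} according as $\phi$ is a basic ascent or a basic descent. The triple $(\alpha, \phi, \beta)$ is regarded as part of the data. By Definition~\ref{def:system}, ascents strictly increase the weight and descents strictly decrease it.

Fix a word $w$. The \emph{support} of an ascent into $w$, or of a descent out of $w$, is the set of positions of $w$ that lie outside $\alpha$ and $\beta$. It consists of one position or of two adjacent positions. Transposition exchanges ascents into $w$ and descents out of $w^*$. We call a word \emph{lighter} if its weight is less than $\wt(w)$.

\begin{lemma}
  \label{lem:mixed}
  Let $\phi$ be an ascent into $w$, and let $\psi$ be a descent out of $w$. Then $\psi\phi$ is a scalar multiple of a (possibly empty) composite of elementary maps between lighter words.
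\end{lemma}
\begin{proof}
  If the supports are disjoint, we can perform the descent first and the ascent afterwards, and the claim follows.

  Suppose that the supports meet. The support of an ascent of type $\iota$ or $\sigma$ carries positive letters, while that of a descent of type $\iota^*$ or $\sigma^*$ carries negative letters. Hence $\phi$ is a coevaluation or $\psi$ is an evaluation. After transposing, we may assume that $\phi$ is a coevaluation. We omit the letters outside the two supports, and distinguish three cases.

  Suppose that $\psi$ is an evaluation. If the supports coincide, then $\psi\phi$ is the scalar $\dim E_Y$, where $w = YY^*$. Otherwise $w = YY^*Y$, and $\psi\phi$ is the identity of $Y$.

  Suppose that $\psi$ comes from $\iota_R^*: Q^*P^* \to R$. Then $w = QQ^*P^*$ or $w = Q^*P^*P$. The map $\psi\phi$ is a contraction of $t$, namely $\iota_P: P^* \to QR$ in the first case and $\iota_Q: Q^* \to RP$ in the second.

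  Suppose that $\psi$ comes from $\sigma_v^*: U^* \to v^*$. Then $w = UU^*$ or $w = U^*U$. In the first case $\psi\phi$ equals
  \begin{equation*}
    \varnothing \longrightarrow vv^* \xrightarrow{\ \sigma_v \otimes \id \ } Uv^*,
  \end{equation*}
  where the first arrow is the composite of the nested coevaluations of the letters of $v$. All words involved are lighter, because $\wt(v) < \wt(U)$. In the second case $\psi\phi$ factors in the same way as $\varnothing \to v^*v \to v^*U$.
\end{proof}

For an ascent $\phi$ into $w$, let $w_{\phi}$ be its source. For a descent $\psi$ out of $w$, let $w_{\psi}$ be its target. There are finitely many of each, and together they define linear maps
\begin{equation}
  \label{eq:latching}
  L_w := \bigoplus_{\phi} E_{w_{\phi}}
  \xrightarrow{\ \ell_w \ } E_w
  \xrightarrow{\ \pi_w \ } \bigoplus_{\psi} E_{w_{\psi}} =: M_w.
\end{equation}
A \emph{square} consists of two distinct ascents $\phi$, $\phi'$ into $w$ and two ascents $\kappa: v \to w_{\phi}$, $\kappa': v \to w_{\phi'}$ such that $\phi\kappa = \phi'\kappa'$. It determines the subspace
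\begin{equation}
  \label{eq:square}
  \{ (\kappa(y), -\kappa'(y)) \mid y \in E_v \}
  \subset E_{w_{\phi}} \oplus E_{w_{\phi'}} \subset L_w.
\end{equation}

\begin{lemma}
  \label{lem:kernel}
  $\Ker(\ell_w)$ is the sum of the subspaces \eqref{eq:square} over all squares.
\end{lemma}
\begin{proof}
  Let $K \subset \Ker(\ell_w)$ be this sum. The space $L_w$ has a basis of pairs $(\phi,y)$, where $y$ is a monomial of $E_{w_{\phi}}$. We call the leading monomial of $\phi(y)$ the \emph{height} of $(\phi,y)$. It occurs in $\phi(y)$ with coefficient $1$. For fixed $\phi$, distinct monomials $y$ give distinct heights, by Lemma~\ref{lem:leading}~(1) and the choice of the maps $\sigma$. We claim:
  \begin{itemize}
  \item[$(*)$] If two distinct pairs $(\phi,y)$ and $(\phi',y')$ have the same height $\mu$, then their difference is congruent modulo $K$ to a linear combination of pairs of height less than $\mu$.
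  \end{itemize}
  The lemma follows from this claim. Indeed, let $0 \neq \xi \in \Ker(\ell_w)$, and let $\mu$ be the largest height occurring in $\xi$. The coefficients in $\xi$ of the pairs of height $\mu$ add up to the coefficient of $\mu$ in $\ell_w(\xi)$, which is zero. By $(*)$, we can subtract an element of $K$ from $\xi$ so that only smaller heights remain. Hence $\xi \in K$ by induction on $\mu$.

  To prove $(*)$, note that $\phi \neq \phi'$. Suppose first that the supports are disjoint. Let $\phi_0$ and $\phi_0'$ be the underlying basic ascents, with the support of $\phi$ on the left. Ignoring the factors outside the supports, we have
  \begin{equation*}
    y = z \otimes \nu', \quad y' = \nu \otimes z', \quad \mu = \nu \otimes \nu',
  \end{equation*}
  where $z$, $z'$ are monomials and $\nu$, $\nu'$ are the leading monomials of $\phi_0(z)$, $\phi_0'(z')$. The ascents $\kappa = \id \otimes \phi_0'$ and $\kappa' = \phi_0 \otimes \id$ form a square with $\phi$ and $\phi'$. Thus $K$ contains $(z \otimes \phi_0'(z'), -\phi_0(z) \otimes z')$. This element equals $(\phi,y) - (\phi',y')$ plus terms of smaller height, as required.

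  Now suppose that the supports meet. For a positive letter $Y$, the leading monomials of $\coev_Y(1)$ and $\coev_{Y^*}(1)$ are
  \begin{equation}
    \label{eq:lead-coev}
    [\n5, \n5^*] \quad \text{and} \quad [\n1^*, \n1],
  \end{equation}
  respectively. By \eqref{eq:lead-coev} and Lemma~\ref{lem:leading}~(2), no $\n e_{si}$ occurs in a leading monomial of a basic ascent of type $\coev$ or $\iota$. Distinct maps of type $\sigma$ with the same target use disjoint sets of vectors $\n e_{si}$. Hence neither $\phi$ nor $\phi'$ is of type $\sigma$. A basic ascent of type $\coev$ or $\iota$ is determined by its target, so the supports share exactly one position. We may assume that the support of $\phi$ is the left one.

  If the shared letter were negative, both maps would be coevaluations. By \eqref{eq:lead-coev}, the factor of $\mu$ at the shared position would be both $\n5^*$ and $\n1^*$, which is impossible. So the shared letter $Q$ is positive. The factor of $\mu$ at this position is the second factor of one leading monomial and the first factor of another. By \eqref{eq:lead-coev} and Lemma~\ref{lem:leading}~(2), it must be $\n3$, and both maps are of type $\iota$.

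  We again ignore the factors outside the supports. Then $w = PQR$ is a cyclic rotation of some $X_jZ_jU_j$, and Lemma~\ref{lem:leading} shows that $\mu = [\n5,\n3,\n1]$ and
  \begin{align*}
    \phi & = \iota_R \otimes \id: R^*R \to PQR, & y & = [\n1^*, \n1], \\
    \phi' & = \id \otimes \iota_P: PP^* \to PQR, & y' & = [\n5, \n5^*].
  \end{align*}
  Both $\phi \circ \coev_{R^*}$ and $\phi' \circ \coev_P$ send $1$ to the corresponding rotation of $t$. Hence we have a square, and $K$ contains
  \begin{equation*}
    \sum_z (\phi, [z^*,z]) - \sum_p (\phi', [p,p^*]),
  \end{equation*}
  where $z$ and $p$ run over the bases of $R$ and $P$. For $z \neq \n1$, the height of $(\phi,[z^*,z])$ is less than $\mu$ by Lemma~\ref{lem:leading}~(1). For $p \neq \n5$, the height of $(\phi',[p,p^*])$ begins with $p < \n5$, so it is also less than $\mu$. This proves $(*)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:extension}}
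\label{subsec:proof-extension}

The two lemmas allow us to extend natural families one word at a time.

\begin{lemma}
  \label{lem:step}
  Let $w$ be a word, and let $\eta$ be a natural family on the words of weight less than $\wt(w)$. Then there is $\eta_w \in \End(E_w)$ such that
  \begin{equation}
    \label{eq:step}
    \eta_w \phi = \phi \, \eta_{w_{\phi}}
    \quad \text{and} \quad
    \psi \, \eta_w = \eta_{w_{\psi}} \psi
  \end{equation}
  for all ascents $\phi$ into $w$ and all descents $\psi$ out of $w$.
\end{lemma}
\begin{proof}
  The family $\eta$ acts diagonally on the spaces $L_w$ and $M_w$ of \eqref{eq:latching}. Denote these operators by $\eta_L$ and $\eta_M$. We have
  \begin{equation}
    \label{eq:three}
    \begin{gathered}
      \eta_L(\Ker\,\ell_w) \subset \Ker\,\ell_w, \qquad
      \eta_M(\Img\,\pi_w) \subset \Img\,\pi_w, \\
      \pi_w \ell_w \eta_L = \eta_M \pi_w \ell_w.
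    \end{gathered}
  \end{equation}
  Indeed, $\eta_L$ preserves each subspace \eqref{eq:square}, since $\kappa$ and $\kappa'$ are elementary maps between lighter words. So the first inclusion follows from Lemma~\ref{lem:kernel}. The family $\eta'_v := (\eta_{v^*})^*$ is also natural, and the transpose of $\pi_w$ is $\ell_{w^*}$. The first inclusion for $\eta'$ and $w^*$ says that $\eta_M^*$ preserves the annihilator of $\Img\,\pi_w$, which gives the second inclusion. The equation follows from Lemma~\ref{lem:mixed}.

  By the first inclusion, we may define $\eta_w$ on $\Img\,\ell_w$ by $\eta_w \ell_w = \ell_w \eta_L$. On this subspace $\pi_w \eta_w = \eta_M \pi_w$ holds, by the equation in \eqref{eq:three}. For each vector $y$ in a basis of a complement, the second inclusion lets us choose $\eta_w(y)$ with $\pi_w(\eta_w(y)) = \eta_M(\pi_w(y))$. The resulting operator satisfies \eqref{eq:step}.
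\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
  Let $\lambda_0$ be a linear form on $H(\LL_0,\Phi_0)$, and let $\eta^0$ be the corresponding natural family on the words in $\LL_0$. We extend $\eta^0$ to a natural family $\eta$ on all words by induction on the weight. Every elementary map changes the weight. Hence the words $w$ of a given weight can be treated independently, and the only conditions on $\eta_w$ at that stage are \eqref{eq:step}.

  If $w$ is a word in $\LL_0$, then so are all $w_{\phi}$ and $w_{\psi}$, because $\LL_0$ is closed. Thus $\eta_w := \eta^0_w$ satisfies \eqref{eq:step}. For any other word we use Lemma~\ref{lem:step}. By Lemma~\ref{lem:forms}, it follows that $\lambda_0$ factors through the canonical map $H(\LL_0,\Phi_0) \to H$. Since $\lambda_0$ is arbitrary, this map is injective. This proves (1).

  There is no ascent into the one-letter word $X_j$ and no descent out of it. So, if $X_j \notin \LL_0$, the operator $\eta_{X_j}$ may be chosen arbitrarily in the above construction. Taking $\lambda_0 = 0$, we obtain linear forms on $H$ that vanish on $A$ and take arbitrary values on the elements $u_{X_j}(p^*,q)$. This proves (2).
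\end{proof}

\section{Cyclic extensions of Hopf algebras}
\label{sec:cyclic}

\subsection{Main results of this section}

We call $H/A$ a \emph{proper cyclic extension} if $H$ is an involutory Hopf algebra, $A \neq H$ is a Hopf subalgebra, and $H = xA$ for some $x \in H$. Applying the antipode, we then also have $H = A\,S(x)$.

\begin{theorem}
  \label{thm:main}
  Over any field, there is a proper cyclic extension $H/A$ such that $H$ and $A$ are finitely presented algebras.
\end{theorem}

For $n \geq 1$, let $\mathcal{O}(U_n^+)$ be the algebra generated by the entries of two $n \times n$ matrices $u$ and $\bar{u}$, subject to the relations
\begin{equation}
  \label{eq:unitary}
  u \bar{u}^{\mathsf{t}} = \bar{u}^{\mathsf{t}} u = 1
  = \bar{u} u^{\mathsf{t}} = u^{\mathsf{t}} \bar{u}.
\end{equation}
This is the universal cosovereign Hopf algebra of the identity matrix \cite{Bic}. For $k = \mathbb{C}$, it is the Hopf algebra of Wang's free unitary quantum group \cite{Wan}.

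\begin{theorem}
  \label{thm:unitary}
  Over any field, there is a proper cyclic extension $H/A$ such that $A$ is a free product of countably many Hopf algebras of the form $\mathcal{O}(U_n^+)$. For $k = \mathbb{C}$, the Hopf algebra $A$ is cosemisimple.
\end{theorem}

These theorems answer the problem of the Introduction because of the following:

\begin{proposition}
  \label{prop:consequences}
  Let $H/A$ be a proper cyclic extension.
  \begin{enumerate}
  \item The multiplication $H \otimes_A H \to H$ is bijective, that is, the inclusion $A \to H$ is an epimorphism of rings.
  \item $H$ is flat neither as a left nor as a right $A$-module.
  \item $\Hom_A(H,A) = 0$, both for left and for right $A$-modules.
  \end{enumerate}
\end{proposition}
\begin{proof}
  The antipode is an anti-automorphism of $H$ preserving $A$, so it suffices to treat one side in (2) and (3).

  (1) Since $H = kx + xA^+$, the space $\overline{H} = H/HA^+$ has dimension at most one. Hence $HA^+ = H^+$, and \eqref{eq:can} for $M = H$ is the multiplication map.

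  (2) We argue as in \cite{MW}. Suppose that $H$ is a flat left $A$-module. By \eqref{eq:can}, the functor $M \mapsto \overline{M}$ is exact on $\mathcal{M}_A^H$. Let $N \in \mathcal{M}_A^H$ be the cokernel of the inclusion $A \to H$. Then $N \neq 0$ and $\overline{N} = H/(A + HA^+) = 0$.

  Choose a non-zero finite-dimensional subcomodule $V \subset N$. The tensor product comodule $V^* \otimes N$ belongs to $\mathcal{M}_A^H$, with $A$ acting on the second factor. Since $S^2 = \id$, the canonical element $\omega \in V^* \otimes V$ is coinvariant. Thus
  \begin{equation*}
    A \to V^* \otimes N, \quad a \mapsto \omega a
  \end{equation*}
  is a non-zero morphism in $\mathcal{M}_A^H$. It is injective by Lemma~\ref{lem:simple} for $K = A$. Exactness now yields an injection $k = \overline{A} \to V^* \otimes \overline{N} = 0$, a contradiction.

  (3) Let $f: H \to A$ be right $A$-linear. By (1), we have $h \otimes 1 = 1 \otimes h$ in $H \otimes_A H$ for all $h \in H$. Applying $f \otimes \id$ and multiplying gives $f(h) = f(1)h$. Hence $f(1)$ lies in the right ideal $J = \{a \in A \mid aH \subset A\}$ of $H$. For $a \in J$ and $h \in H$,
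  \begin{equation*}
    a_{(1)} h \otimes a_{(2)} = \Delta(a h_{(1)}) \, (1 \otimes S(h_{(2)})) \in A \otimes H.
  \end{equation*}
  Therefore $\Delta(J) \subset J \otimes H$. Since $J \neq H$, Lemma~\ref{lem:simple} gives $J = 0$, and so $f = 0$.
\end{proof}

\begin{corollary}
  Over any field, there is a module-finite extension of finitely presented involutory Hopf algebras that is not flat and admits no isomorphism \eqref{eq:Frob}, for any $\beta$. The inclusion is a module-finite epimorphism of Hopf algebras that is not surjective.
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:main}}

We use two triangles. The first makes $xA$ a left ideal. The second expresses the large comodule $Z$ of the first in terms of much smaller ones, so that no further triangles are needed.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $(X,Z,U)$ and $(X',Z',U')$ be triangles of types $(1,937)$ and $(31,31)$, respectively. Thus
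  \begin{equation*}
    \dim X = 6, \quad \dim Z = 942, \quad \dim X' = \dim Z' = 36.
  \end{equation*}
  We define the weights by
  \begin{equation*}
    \wt(X) = 1, \quad \wt(Z) = \wt(U) = 6, \quad
    \wt(X') = \wt(Z') = 4, \quad \wt(U') = 7.
  \end{equation*}
  The strict triangle inequalities hold in both triangles. Let $\mathcal{G}$ be the set consisting of $X$, $X'$, $Z'$ and their duals.

  To $U$ we attach the empty word and the six words $X^*Y^*$ with $Y \in \mathcal{G}$. Their weights are at most $5$, and the sum of their dimensions is
  \begin{equation*}
    1 + 6 \cdot 2 \cdot (6 + 36 + 36) = 937.
  \end{equation*}
  To $U'$ we attach the word $Z^*$, which has weight $6 < 7$ and dimension $942 \leq 31^2$. This defines a system. Let $H$ be its Hopf algebra, and put $x = u_X(\n a_1^*, \n a_1)$.

  Let $\LL_0$ consist of $Z$, $X'$, $Z'$, $U'$ and their duals. The basic ascents whose target is a word in $\LL_0$ are the maps $\coev_Y$ with $Y \in \LL_0$, the three maps $\iota$ of the second triangle, and $\sigma_{Z^*}: Z^* \to U'$. Hence $\LL_0$ is closed. Let $A$ be the associated Hopf subalgebra. By Lemma~\ref{lem:Hopf} and Theorem~\ref{thm:extension}, the algebras $H$ and $A$ are finitely presented, and $x \notin A$.

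  It remains to show that $H = xA$. The subalgebra generated by the $C(Y)$ with $Y \in \mathcal{G}$ is stable under $S$. By Lemma~\ref{lem:absorb},
  \begin{equation*}
    C(Z) \subset C(U'^*) \subset C(X')C(Z')
    \quad \text{and} \quad
    C(U^*) \subset C(X)C(Z).
  \end{equation*}
  So this subalgebra is $H$. Now we apply \eqref{eq:absorb} to the words attached to $U$. Since $C(Z) \subset A$, we obtain
  \begin{equation*}
    1 \in C(\varnothing) \subset xA
    \quad \text{and} \quad
    C(Y)\,x \subset C(YX) \subset xA \quad (Y \in \mathcal{G}).
  \end{equation*}
  Therefore $xA$ is a left ideal of $H$ containing $1$, and $H = xA$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unitary}}

Here we use infinitely many triangles, and every word is attached to one of them.

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
  Consider the letters $X_j$, $Z_j$, $U_j$ ($j \geq 0$) and their duals. Choose a sequence $v_0, v_1, \ldots$ in which every word occurs and such that $v_j$ involves only letters of index less than $j$. Such a sequence is obtained from any enumeration of the words by inserting sufficiently many copies of the empty word.

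  All triangles will have $r_j = 1$, so that $\dim X_j = 6$. Put $\wt(X_j) = 1$ for all $j$, and define recursively
  \begin{equation*}
    m_j = \dim E_{v_j} + 6
    \quad \text{and} \quad
    \wt(Z_j) = \wt(U_j) = \wt(v_j) + 2.
  \end{equation*}
  To $U_j$ we attach the two words $v_j$ and $X_{j+1}^*$. This defines a system; let $H$ be its Hopf algebra.

  Let $\LL_0$ consist of all $Z_j$ and $Z_j^*$. The only basic ascents whose target is a word in $\LL_0$ are coevaluations. Hence $\LL_0$ is closed, and $\Phi_0$ consists of the coevaluations and evaluations of its letters. The relations \eqref{eq:relation} for these maps are \eqref{eq:unitary}. By Theorem~\ref{thm:extension}, the associated Hopf subalgebra $A$ is the free product of the $\mathcal{O}(U^+_{m_j+5})$, and $A \neq H$.

  By \eqref{eq:absorb}, we have $x_{j+1} \in C(X_{j+1}) \subset x_j A$. Thus $x_j A \subset x_0 A$ for all $j$. Using \eqref{eq:absorb} again, we get $C(v_j^*) \subset x_0 A$ for all $j$. Every word is of the form $v_j^*$, so $H = x_0 A$.

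  If $k = \mathbb{C}$, then $u_{pq}^* = \bar{u}_{pq}$ makes $A$ a Hopf $*$-algebra in which all the generating matrices $u$ and $\bar{u}$ are unitary. Their tensor products are unitary, and hence define semisimple comodules. The coefficients of these comodules span $A$, so $A$ is cosemisimple.
\end{proof}

\begin{remark}
  The Hopf algebra $H$ in a proper cyclic extension is never weakly finite. Indeed, write $1 = xa$ and $x^2 = xb$ with $a, b \in A$. If $ax = 1$, then $x = b \in A$, which is impossible. We do not know whether a weakly finite Hopf algebra is projective over every Hopf subalgebra over which it is a finitely generated module. We also leave open the case where $H$ is finitely presented as an $A$-module.
\end{remark}

\end{document}
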